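\documentclass[a4paper,12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\sX}{\mathscr X}
\newcommand{\sY}{\mathscr Y}
\newcommand{\sL}{\mathscr L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Tor}{Tor}

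\title{Torus-invariant semiprime ideals in quantum grassmannians and flag varieties: optimal degree bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Launois, Lenagan and Nolan proved that, for transcendental $q$, each torus-invariant prime ideal of the quantum grassmannian $\cO_q(G_{mn}(\F))$ has a polynormal generating sequence in degree one. We extend this to all torus-invariant semiprime ideals, over any field and for any $q$ that is not a root of unity: an intersection of $r$ invariant primes has a polynormal generating sequence in degrees at most $\min(r,n)$, and this bound is optimal. The same bound holds for the ideals of unions of classical positroid varieties. For transcendental $q$ in characteristic zero, we also find the optimal bound on the degrees of generators of invariant semiprime ideals in every quantum flag variety. For a fundamental weight, it is the Fano index.
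\end{abstract}

\section{Introduction}

Let $\F$ be a field, let $q\in\F^*$ and let $1\le m<n$. The quantum grassmannian $A=\cO_q(G_{mn}(\F))$ is the algebra generated by the maximal quantum minors of a generic $m\times n$ quantum matrix. These minors, the quantum Pl\"ucker coordinates, have degree one and are eigenvectors for the torus $\cH=(\F^*)^n$ that rescales the columns. When $q$ is not a root of unity, $A$ has finitely many $\cH$-invariant prime ideals, or \emph{$\cH$-primes} \cite{LLR}.

Launois, Lenagan and Nolan \cite{LLN} matched the $\cH$-primes with Postnikov's positroids \cite{Po}. Their main theorem states that, if $q$ is transcendental, then each $\cH$-prime is generated by a sequence of quantum Pl\"ucker coordinates which is \emph{polynormal}: each term is normal modulo the ideal generated by the earlier ones. This is a quantum version of the theorem of Knutson, Lam and Speyer \cite{KLS1} that positroid varieties are linearly defined. For quantum matrices, results of this kind are due to Casteels \cite{Ca} and Yakimov \cite{Y3}, among others.

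The $\cH$-primes account only for the irreducible $\cH$-stable closed subsets of the prime spectrum. The others are defined by $\cH$-invariant semiprime ideals, the analogues of ideals of unions of positroid varieties. Such an ideal need not be generated by quantum Pl\"ucker coordinates, nor even by products of them (Example~\ref{ex:36}). Our first result shows what survives.

\begin{theorem}\label{thm:A}
Let $\F$ be any field and suppose that $q\in\F^*$ is not a root of unity. Let $N$ be a proper $\cH$-invariant semiprime ideal of $\cO_q(G_{mn}(\F))$, with $r$ minimal primes. Then $N$ is generated, as a right ideal and as a left ideal, by a polynormal sequence of $\cH$-eigenvectors of degree at most $\min(r,n)$.

The bound is optimal: for each $r\le n$ there is such an ideal $N\ne0$ that has no nonzero element of degree less than $r$.
\end{theorem}

The eigenvectors of degree one are the multiples of the quantum Pl\"ucker coordinates. Thus the case $r=1$ is \cite[Theorem 1.1]{LLN}, without the transcendence hypothesis. At the other extreme, degree $n$ suffices however many components there are. The generating sequence is built by a recursion, and its successive colon ideals are generated by quantum Pl\"ucker coordinates. Consequently, the $i$-th syzygies of $N$ are generated in degrees at most $i+\min(r,n)$. For intersections of positroid ideals, all of this holds for every $q\neq0$, including $q=1$ (Theorem~\ref{thm:linear}). The bound $r$ is reminiscent of the theorem of Derksen and Sidman on subspace arrangements \cite{DS}.

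The number $n$ is the Fano index of the grassmannian, and this is the form in which the result extends to other types. Let $G$ be a simply connected semisimple complex group, $\lambda\ne0$ a dominant weight and $P$ the associated parabolic subgroup. Let $\kappa$ be the sum of the roots of the unipotent radical of $P$, and set
\[
d_\lambda:=\min\{d\in\Z\mid d\lambda-\kappa\text{ is dominant}\}.
\]
If $\lambda$ is fundamental, then $d_\lambda$ is the Fano index of $G/P$. Write $R_q(\lambda)=\bigoplus_{d\ge0}V(d\lambda)^*$ for the quantised homogeneous coordinate ring of $G/P$. Here $\cH$ is the maximal torus, and the $\cH$-primes were classified by Yakimov \cite{Y2}.

\begin{theorem}\label{thm:B}
Suppose that $\F$ has characteristic zero and that $q$ is transcendental over $\mathbb Q$. Every $\cH$-invariant semiprime ideal of $R_q(\lambda)$ is generated, as a right ideal and as a left ideal, in degrees at most $d_\lambda$.

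The bound is optimal for every $G$ and $\lambda$: the intersection of the nonzero $\cH$-primes is nonzero, and has no nonzero element of degree less than $d_\lambda$.
\end{theorem}

As far as we know, both bounds are new even in the commutative case. Theorem~\ref{thm:B} gives less than Theorem~\ref{thm:A} in two respects: it does not assert polynormality, and it requires characteristic zero and a transcendental parameter. We do not know whether the natural common generalisation holds.

To prove Theorem~\ref{thm:A}, we enlarge the class of positroids to a class of \emph{closed} sets of quantum Pl\"ucker coordinates. The corresponding ideals are stable under sums, under adjoining a suitable normal generator, and under taking the colon by that generator. This borrows from the principal radical systems of Hochster and Eagon \cite{HE} and the Koszul filtrations of Conca, Trung and Valla \cite{CTV}. The colon ideals are computed from an expansion in noncrossing matchings. That expansion is due to Rhoades and Skandera \cite{RS} and Lam \cite{La1} when $q=1$, and is an instance of the graphical calculus of \cite{FK}. The cyclic orders that we use were studied in the quantum setting by Lenagan and Russell \cite{LRu}. Along the way we meet quantum versions of the standard monomial bases of \cite{KLS2,AGH}. Theorem~\ref{thm:B} has an independent proof, which combines Ramanathan's method of the diagonal \cite{Ra} with dual canonical bases.

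Section~\ref{sec:quad} contains the quadratic relations and Section~\ref{sec:closed} the combinatorics of closed sets. Section~\ref{sec:ideals} studies the ideals of closed sets. Theorem~\ref{thm:A} is proved in Section~\ref{sec:gen} and Theorem~\ref{thm:B} in Section~\ref{sec:flag}. Until Subsection~\ref{sub:primes}, the parameter $q\in\F^*$ is arbitrary. The symbol $q^\bullet$ stands for an unspecified integer power of $q$.

\section{Quadratic relations and noncrossing matchings}\label{sec:quad}

In this section we rewrite the products of two quantum Pl\"ucker coordinates in a form that treats all cyclic orders alike.

\subsection{Basic definitions}

We follow the conventions of \cite{LLN}. Let $\Pi$ be the set of $m$-element subsets of $\{1,\dots,n\}$, and write $[I]$ for the quantum Pl\"ucker coordinate with column set $I\in\Pi$. Column content gives a $\Z^n$-grading of $A$ that refines the grading $A=\bigoplus_dA_d$ by degree. Its homogeneous elements are called \emph{weight vectors}.

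For $1\le a\le n$, let $<_a$ be the order $a<_aa+1<_a\dots<_an<_a1<_a\dots<_aa-1$. For $I=\{i_1<_a\dots<_ai_m\}$ and $J=\{j_1<_a\dots<_aj_m\}$, write $I\le_aJ$ if $i_l\le_aj_l$ for all $l$.

We need two facts about $A$. First, the \emph{standard monomials} $[J_1]\cdots[J_d]$, with $J_1\le_1\dots\le_1J_d$, form a basis of $A_d$ \cite[Theorem 3.4.4]{LR}. In particular, $\dim A_d$ does not depend on $\F$ or $q$. Secondly, let $C$ and $D$ be disjoint subsets of $\{1,\dots,n\}$ with $|C|=m-k$ and $|D|=2k>0$, and let $S'\subset D$ have $k-1$ elements. Then
\begin{equation}\label{eq:plucker}
\sum_{x\in D\setminus S'}(-q)^{e(x)}\,[C\cup S'\cup\{x\}]\,[C\cup (D\setminus(S'\cup\{x\}))]=0,
\end{equation}
where $e(x)=|\{y\in S'\mid y>x\}|+|\{y\in D\setminus S'\mid y<x\}|$. Up to the factor $(-q)^{|C|}$, this is the quantum Pl\"ucker relation of \cite[Theorem 2.1]{KLR} for $J_1=C\cup S'$, $J_2=\emptyset$ and $K=C\cup(D\setminus S')$.

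\subsection{The matching expansion}

\begin{definition}
A \emph{matching} $\pi$ consists of a set $C\subset\{1,\dots,n\}$ of size $m-k$, where $k\ge0$, and $k$ disjoint pairs in the complement of $C$, called \emph{arcs}. The arcs must not cross: there are no arcs $\{i,j\}$ and $\{i',j'\}$ with $i<i'<j<j'$. A \emph{transversal} of $\pi$ is a set consisting of $C$ and one endpoint of each arc. Let $\Tr(\pi)\subseteq\Pi$ be the set of transversals. We say that $\pi$ \emph{joins} $I$ to $J$ if $I$ and $J$ are transversals that choose opposite endpoints of every arc.
\end{definition}

These notions are invariant under rotation of $\{1,\dots,n\}$. Choosing the $<_a$-smaller endpoint of each arc gives the $\le_a$-least element of $\Tr(\pi)$, which we denote by $\pi_a$. There is a matching $\pi$ joining $I$ to $J$ with $\pi_a=I$ if and only if $I\le_aJ$, and it is then unique. Indeed, it is found by reading in the order $<_a$, with the elements of $I\setminus J$ as opening brackets and those of $J\setminus I$ as closing brackets. We denote it by $\pi^a(I,J)$.

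For $I\in\Tr(\pi)$, let $w(I,\pi)$ be the number of arcs whose smaller endpoint, in the usual order, lies in $I$.

\begin{proposition}\label{prop:TL}
There are weight vectors $t_\pi\in A_2$, indexed by the matchings, such that
\begin{equation}\label{eq:TL}
[I][J]=\sum_{\pi\text{ joins }I\text{ to }J}q^{w(I,\pi)}\,t_\pi\qquad\text{for all }I,J\in\Pi.
\end{equation}
Moreover, $t_\pi\in\sum_{K\le_a\pi_a}[K]A_1$ for every $a$.
\end{proposition}

\begin{proof}
Fix $C=I\cap J$ and $D=(I\cup J)\setminus C$, with $|D|=2k$. If $k=0$, take $t_\pi=[C]^2$. Suppose that $k>0$, and assume first that $q$ is an indeterminate and $\F=\mathbb Q(q)$.

Let $W$ have a basis $e_S$ indexed by the $k$-element subsets of $D$. Let $W'$ have a basis $e_\pi$ indexed by the matchings with set $C$ whose arcs cover $D$. Define $\mu\colon W\to A_2$ and $\tau\colon W\to W'$ by
\[
\mu(e_S)=[C\cup S][C\cup(D\setminus S)],\qquad
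\tau(e_S)=\sum_{\pi\,:\,C\cup S\in\Tr(\pi)}q^{w(C\cup S,\pi)}e_\pi .
\]
If $C\cup S=\pi_1$, then $\tau(e_S)$ is $q^\bullet e_\pi$ plus terms $q^\bullet e_{\pi'}$ with $\pi'_1<_1\pi_1$. By induction, $e_\pi=\tau(x_\pi)$ for some $x_\pi\in W$ with coefficients in $\Z[q^{\pm1}]$. Thus $\tau$ is surjective, and
\[
\dim\ker\tau=\binom{2k}{k}-\frac1{k+1}\binom{2k}{k}=\binom{2k}{k-1}.
\]

By \eqref{eq:plucker}, the vectors $r_{S'}=\sum_{x\in D\setminus S'}(-q)^{e(x)}e_{S'\cup\{x\}}$ lie in $\ker\mu$. They are linearly independent, since at $q=-1$ they are the rows of the inclusion matrix of $(k-1)$-subsets in $k$-subsets of $D$, which has full rank over $\mathbb Q$.

They also lie in $\ker\tau$. Indeed, $e_\pi$ can occur in $\tau(r_{S'})$ only if $S'$ contains one endpoint of every arc but one, say $\{x<x'\}$. Then exactly the terms indexed by $x$ and $x'$ contribute. The points of $D$ strictly between $x$ and $x'$ form a union of arcs, so half of them lie in $S'$. Hence $e(x')=e(x)+1$, whereas $w$ is larger by one for $x$ than for $x'$. The two contributions cancel.

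Therefore the $r_{S'}$ span $\ker\tau$, and $\ker\tau\subseteq\ker\mu$. This gives \eqref{eq:TL} with $t_\pi=\mu(x_\pi)$. The identity holds in the algebra of quantum matrices over $\Z[q^{\pm1}]$, which is free over that ring, so it specialises to every $\F$ and $q$.

For the last assertion, apply \eqref{eq:TL} with $I=\pi_a$ and $J$ the opposite transversal. Every $\pi'\ne\pi$ in the sum has $\pi'_a<_a\pi_a$, so induction applies.
\end{proof}

\section{Closed sets and positroids}\label{sec:closed}

This section is purely combinatorial. Its aim is to define a colon operation on a class of subsets of $\Pi$ that contains the positroids.

\subsection{Closed sets}

\begin{definition}
A subset $\cB\subseteq\Pi$ is \emph{closed} if $\cB=\cU_1\cap\dots\cap\cU_n$, where $\cU_a$ is an upper set for $\le_a$. An element of $\cB$ is \emph{extreme} if it is $\le_a$-minimal in $\cB$ for some $a$.
\end{definition}

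Equivalently, $\cB$ is closed if it contains every $J$ such that, for each $a$, there is $J_a\in\cB$ with $J_a\le_aJ$. An intersection of closed sets is closed.

\begin{lemma}\label{lem:chain}
If $I$ is extreme in a closed set $\cB$, then $\cB\setminus\{I\}$ is closed. Every closed subset of $\cB$ can be reached from $\cB$ by deleting extreme elements one at a time.
\end{lemma}

\begin{proof}
If $I$ is $\le_a$-minimal, then $\cB\setminus\{I\}=\cB\cap\{K\mid K\not\le_aI\}$, which is closed. Let $\cC=\bigcap_a\cU_a$ be a proper closed subset of $\cB$. Choose $a$ and $J\in\cB\setminus\cU_a$. A $\le_a$-minimal element $I$ of $\cB$ with $I\le_aJ$ is extreme and is not in $\cC$. Delete it and repeat.
\end{proof}

A \emph{Grassmann necklace} is a sequence $(I_1,\dots,I_n)$ in $\Pi$ with $I_a\setminus\{a\}\subseteq I_{a+1}$ for all $a$, indices being taken modulo $n$. By the work of Postnikov and Oh \cite{Po,Oh}, the positroids are exactly the sets
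\[
M=\{J\in\Pi\mid I_a\le_aJ\text{ for all }a\}
\]
given by Grassmann necklaces, and each $I_a$ belongs to $M$. We also count $\emptyset$ as a positroid. Positroids are closed. The set $\Pi$, the singletons and the sets $\{J\mid I\le_aJ\}$ are positroids.

\subsection{The colon of a closed set}

For an extreme element $I$ of a closed set $\cB$, define
\[
\cB:I\;:=\;\{J\in\Pi\mid\Tr(\pi)\subseteq\cB\text{ for some matching $\pi$ joining $I$ to $J$}\}.
\]
If $I$ is $\le_a$-minimal, then such a matching has $\pi_a=I$. Hence
\begin{equation}\label{eq:colon}
\cB:I=\{J\ge_aI\mid\Tr(\pi^a(I,J))\subseteq\cB\}.
\end{equation}

\begin{lemma}\label{lem:psi}
Fix $I\in\Pi$. For $J\ge_1I$, set $\Psi_a(J):=\pi^1(I,J)_a$, with $\Psi_{n+1}:=\Psi_1$. Let $J,J'\ge_1I$ and $1\le a\le n$.
\begin{enumerate}
\item[(i)] If $J\le_aJ'$, then $\Psi_a(J)\le_a\Psi_a(J')$.
\item[(ii)] If $J\setminus\{a\}\subseteq J'$, then $\Psi_a(J)\setminus\{a\}\subseteq\Psi_{a+1}(J')$.
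\end{enumerate}
\end{lemma}

\begin{proof}
For $K\in\Pi$ and $0\le c\le n$, put $p_K(c)=|I\cap\{1,\dots,c\}|-|K\cap\{1,\dots,c\}|$. Counting elements in the initial segments of $<_a$ shows that
\begin{equation}\label{eq:order}
K\le_aK'\iff p_K(c)-p_K(a-1)\le p_{K'}(c)-p_{K'}(a-1)\ \text{ for all }c.
\end{equation}

Say that an arc $\{i<j\}$ covers $c$ if $i\le c<j$. Then $p_J(c)$ is the number of arcs of $\pi^1(I,J)$ that cover $c$. The set $\Psi_a(J)$ is obtained from $I$ by switching endpoints on the arcs that cover $a-1$. So $p_{\Psi_a(J)}(c)$ counts the arcs that cover both $a-1$ and $c$. As the arcs come from a bracket sequence, this gives
\begin{equation}\label{eq:min}
p_{\Psi_a(J)}(c)=\min\{p_J(e)\mid e\text{ lies weakly between }a-1\text{ and }c\}.
\end{equation}
The formula also holds with $a$ replaced by $n+1$, when both sides are zero. Part (i) follows from \eqref{eq:order} and \eqref{eq:min}.

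In (ii), the hypothesis says that $\delta=p_{J'}-p_J$ satisfies $\delta(c)\le\delta(c-1)$ for all $c\ne a$. Put $f=p_{\Psi_a(J)}$ and $f'=p_{\Psi_{a+1}(J')}$. We must show that
\[
f'(c)-f'(c-1)\le f(c)-f(c-1)\qquad\text{for }c\ne a .
\]
For $c>a$, both sides are $0$ or $-1$. If the right side is $-1$, then $p_J(c)<p_J(e)$ for $a\le e<c$. Since $\delta(c)\le\delta(e)$, we get $p_{J'}(c)<p_{J'}(e)$ for these $e$, so the left side is $-1$.

For $c<a$, both sides are $0$ or $1$. If the left side is $1$, then $p_{J'}(c-1)<p_{J'}(e)$ for $c\le e<a$. Since $\delta(c-1)\ge\delta(e)$, we get $p_J(c-1)<p_J(e)$ for these $e$, so the right side is $1$.
\end{proof}

Let $M$ be a nonempty positroid all of whose elements are $\ge_1I$, and let $(I_a)$ be its necklace. By Lemma~\ref{lem:psi}(ii), the sequence $(\Psi_a(I_a))$ is a Grassmann necklace. Denote its positroid by $I\vee M$, and set $I\vee\emptyset:=\{I\}$. As $\Psi_1(I_1)=I$, the $\le_1$-least element of $I\vee M$ is $I$.

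\begin{proposition}\label{prop:join}
Let $I$ be an extreme element of a closed set $\cB$.
\begin{enumerate}
\item[(i)] The set $\cB:I$ is closed.
\item[(ii)] Suppose that $I$ is $\le_1$-minimal in $\cB$, and let $M$ be a positroid all of whose elements are $\ge_1I$. Then $M\subseteq I\vee M$. Moreover, $M\subseteq\cB:I$ if and only if $I\vee M\subseteq\cB$.
\item[(iii)] Every positroid contained in $\cB:I$ is contained in a positroid $M'$ with $I\in M'\subseteq\cB$.
\end{enumerate}
\end{proposition}

\begin{proof}
After a rotation, we may assume throughout that $I$ is $\le_1$-minimal.

(i) Suppose that for each $a$ there is $J_a\in\cB:I$ with $J_a\le_aJ$. Then $J\ge_1J_1\ge_1I$. By Lemma~\ref{lem:psi}(i), every transversal $K$ of $\pi^1(I,J)$ satisfies $K\ge_a\Psi_a(J)\ge_a\Psi_a(J_a)$ for all $a$. Each $\Psi_a(J_a)$ is in $\cB$ by \eqref{eq:colon}, so $K\in\cB$. Hence $J\in\cB:I$.

(ii) We may assume that $M\ne\emptyset$. For $J\in M$, every transversal $K$ of $\pi^1(I,J)$ satisfies $K\ge_a\Psi_a(J)\ge_a\Psi_a(I_a)$ for all $a$. Thus $\Tr(\pi^1(I,J))\subseteq I\vee M$. This shows that $M\subseteq I\vee M$, and that $I\vee M\subseteq\cB$ implies $M\subseteq\cB:I$. Conversely, if $M\subseteq\cB:I$, then every $\Psi_a(I_a)$ is in $\cB$. As $\cB$ is closed, it contains $I\vee M$.

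(iii) Take $M'=I\vee M$.
\end{proof}

\section{The ideals of closed sets}\label{sec:ideals}

For a closed set $\cB$, put
\[
\fa(\cB):=\sum_{J\notin\cB}[J]A .
\]
Thus $\fa(\Pi)=0$, the ideal $\fa(\emptyset)$ is the irrelevant ideal, and $\fa(\cB)+\fa(\cC)=\fa(\cB\cap\cC)$. Also, $[J]\in\fa(\cB)$ only if $J\notin\cB$. We compute colons of these ideals, and then show that they lie in a distributive lattice.

\subsection{Colon ideals}

\begin{lemma}\label{lem:normal}
Let $\cB$ be closed. Then $\fa(\cB)$ is a two-sided ideal. If $I$ is extreme in $\cB$, then $[I]\,\fa(\cB:I)\subseteq\fa(\cB)$, and
\[
[I][J]\equiv q^\bullet[J][I]\pmod{\fa(\cB)}\qquad\text{for all }J\in\Pi.
\]
If $I$ is $\le_1$-minimal, the exponent may be taken to be $|J\setminus I|$.
\end{lemma}

\begin{proof}
Write $\cB=\bigcap_a\cU_a$. If $\Tr(\pi)\not\subseteq\cB$, then $\pi_a\notin\cU_a$ for some $a$. No $K\le_a\pi_a$ is then in $\cB$, so $t_\pi\in\fa(\cB)$ by Proposition~\ref{prop:TL}. By \eqref{eq:TL}, it follows that $[J][K]\in\fa(\cB)$ whenever $K\notin\cB$. So $\fa(\cB)$ is two-sided.

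In the same way, $[I][J]$ and $[J][I]$ both lie in $\fa(\cB)$ if $J\notin\cB:I$. Suppose that $J\in\cB:I$ and that $I$ is $\le_a$-minimal. Then $\pi=\pi^a(I,J)$ is the only matching joining $I$ to $J$ with $\Tr(\pi)\subseteq\cB$. Hence $[I][J]\equiv q^{w(I,\pi)}t_\pi$ and $[J][I]\equiv q^{w(J,\pi)}t_\pi$. For $a=1$, these exponents are $|J\setminus I|$ and $0$.
\end{proof}

The only geometric input to Theorem~\ref{thm:A} is the following result \cite[Theorem 5.15]{KLS1}: for $\F=\mathbb C$ and $q=1$, the ideal $\fa(M)$ of a positroid $M$ is prime.

\begin{theorem}\label{thm:colon}
Let $I$ be an extreme element of a closed set $\cB$. Then
\[
\{x\in A\mid[I]x\in\fa(\cB)\}=\fa(\cB:I).
\]
\end{theorem}

\begin{proof}
{\bf Step 1: $\F=\mathbb C$ and $q=1$.} Let $\mathfrak r(\cB)\supseteq\fa(\cB)$ be the intersection of the primes $\fa(M)$, over all positroids $M\subseteq\cB$. We claim that
\begin{equation}\label{eq:rad}
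[I]x\in\mathfrak r(\cB)\implies x\in\mathfrak r(\cB:I).
\end{equation}
Given a positroid $M\subseteq\cB:I$, take $M'$ as in Proposition~\ref{prop:join}(iii). The prime $\fa(M')$ contains $[I]x$ but not $[I]$, so $x\in\fa(M')\subseteq\fa(M)$. This proves the claim.

We show that $\mathfrak r(\cB)_d=\fa(\cB)_d$ for all closed $\cB$, by induction on $d$ and then on $|\cB|$. This is clear if $d=0$ or $\cB=\emptyset$. Otherwise, choose an extreme element $I$ and let $y\in\mathfrak r(\cB)_d$. Then
\[
y\in\mathfrak r(\cB\setminus\{I\})_d=\fa(\cB)_d+[I]A_{d-1},
\]
so we may assume that $y=[I]x$ with $x\in A_{d-1}$. By \eqref{eq:rad} and induction, $x\in\fa(\cB:I)$. Hence $y\in\fa(\cB)$ by Lemma~\ref{lem:normal}.

The theorem now follows in this case from \eqref{eq:rad} and Lemma~\ref{lem:normal}. Writing $h_d(\cB)$ for $\dim(A/\fa(\cB))_d$ in this case, we obtain
\begin{equation}\label{eq:hilb}
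h_d(\cB)-h_d(\cB\setminus\{I\})=h_{d-1}(\cB:I)\qquad(d\ge1).
\end{equation}

{\bf Step 2: arbitrary $\F$ and $q$.} We prove that $\dim(A/\fa(\cB))_d=h_d(\cB)$ for all closed $\cB$, by induction on $d$. The case $d=0$ is clear. Let $d\ge1$, and consider any chain $\Pi=\cB_0\supset\cB_1\supset\dots\supset\cB_p=\emptyset$ in which $\cB_j$ is obtained from $\cB_{j-1}$ by deleting an extreme element $K_j$. By Lemma~\ref{lem:normal}, left multiplication by $[K_j]$ gives a surjection
\begin{equation}\label{eq:surj}
\bigl(A/\fa(\cB_{j-1}:K_j)\bigr)_{d-1}\longrightarrow\fa(\cB_j)_d/\fa(\cB_{j-1})_d .
\end{equation}
By induction and \eqref{eq:hilb}, its source has dimension $h_d(\cB_{j-1})-h_d(\cB_j)$. The dimensions of the sources therefore add up to $h_d(\Pi)$. Those of the targets add up to $\dim A_d$, which is the same number. So every map \eqref{eq:surj} is bijective, and $\dim(A/\fa(\cB_j))_d=h_d(\cB_j)$ for all $j$.

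By Lemma~\ref{lem:chain}, the chain can be chosen to pass through any given closed set $\cB$, and next through $\cB\setminus\{I\}$. This completes the induction, and the injectivity of \eqref{eq:surj} proves the theorem.
\end{proof}

\begin{corollary}\label{cor:regular}
If $M$ is a nonempty positroid with necklace $(I_a)$, then left multiplication by each $[I_a]$ is injective on $A/\fa(M)$.
\end{corollary}

\begin{proof}
For $\F=\mathbb C$ and $q=1$ this holds because $\fa(M)$ is prime. Theorem~\ref{thm:colon} then gives $M:I_a=M$, a statement independent of $\F$ and $q$. Now apply the theorem again.
\end{proof}

\subsection{Standard monomials and distributivity}

Fix a total order $\prec$ on $\Pi$ that refines $\le_1$, and order the sequences $T=(J_1,\dots,J_d)$ of a given length lexicographically. Put $[T]=[J_1]\cdots[J_d]$, and let $A_{\prec T}$ be the span of the $[T']$ with $T'\prec T$.

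If $J\not\le_1J'$, then every $\pi$ joining $J$ to $J'$ has $\pi_1<_1J$. So $[J][J']\in\sum_{K<_1J}[K]A_1$ by Proposition~\ref{prop:TL}. It follows that $A_{\prec T}$ is spanned by the standard monomials that precede $T$. For a graded subspace $U$ of $A$, let $\ini(U)$ be the set of standard $T$ with $[T]\in U+A_{\prec T}$. This set has $\dim U_d$ elements of length $d$.

To each standard $T$ we attach the positroid
\[
M(T):=J_1\vee\bigl(J_2\vee(\dots\vee(J_d\vee\emptyset))\bigr),
\]
which is $\emptyset$ when $d=0$.

\begin{lemma}\label{lem:initial}
If $\cB$ is closed, then $\ini(\fa(\cB))=\{T\mid M(T)\not\subseteq\cB\}$.
\end{lemma}

\begin{proof}
We use induction on the length $d$ of $T$, the case $d=0$ being clear. If $J_1\notin\cB$, then $T$ belongs to both sets. Otherwise, $J_1$ is $\le_1$-minimal in the closed set $\cB'=\{K\in\cB\mid K\succeq J_1\}$. With $T'=(J_2,\dots,J_d)$, we have
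\[
\fa(\cB)_d+A_{\prec T}=\fa(\cB')_d+[J_1]A_{\prec T'}.
\]
By Theorem~\ref{thm:colon}, $T\in\ini(\fa(\cB))$ if and only if $T'\in\ini(\fa(\cB':J_1))$. By induction and Proposition~\ref{prop:join}(ii), this holds if and only if $M(T)\not\subseteq\cB'$. Every element of $M(T)$ is $\ge_1J_1$, so the last condition is equivalent to $M(T)\not\subseteq\cB$.
\end{proof}

By a \emph{family} we mean a set $\sX$ of positroids that contains every positroid contained in one of its members. For a closed set $\cB$, let $\sX_\cB$ be the family of positroids contained in $\cB$. Put
\[
N(\sX):=\bigcap_{M\in\sX}\fa(M),
\]
an empty intersection being $A$. Clearly $N(\sX)\cap N(\sY)=N(\sX\cup\sY)$. The next proof adapts an argument with initial ideals due to Knutson \cite{Kn}.

\begin{proposition}\label{prop:distr}
For all families $\sX,\sY$ and all closed sets $\cB$,
\[
\ini(N(\sX))=\{T\mid M(T)\notin\sX\},\qquad N(\sX)+N(\sY)=N(\sX\cap\sY),\qquad\fa(\cB)=N(\sX_\cB).
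\]
In particular, the ideals $N(\sX)$ form a distributive lattice.
\end{proposition}

\begin{proof}
Put $\mathcal T(\sX)=\{T\mid M(T)\notin\sX\}$. Lemma~\ref{lem:initial} gives $\ini(N(\sX))\subseteq\mathcal T(\sX)$. Call $\sX$ good if equality holds. The empty family is good. So is $\sX_M$ for a positroid $M$, since $N(\sX_M)=\fa(M)$. If $\sX$ and $\sY$ are good, then
\[
\mathcal T(\sX)\cup\mathcal T(\sY)\subseteq\ini\bigl(N(\sX)+N(\sY)\bigr)\subseteq\ini\bigl(N(\sX\cap\sY)\bigr)\subseteq\mathcal T(\sX\cap\sY),
\]
and the two ends are equal. Hence $N(\sX)+N(\sY)=N(\sX\cap\sY)$. Counting dimensions, we see that $\dim(N(\sX)\cap N(\sY))_d$ is the number of elements of length $d$ in $\mathcal T(\sX)\cap\mathcal T(\sY)=\mathcal T(\sX\cup\sY)$. So $\sX\cup\sY$ is good.

Every family is a union of families $\sX_M$, so all families are good. Finally, $\fa(\cB)\subseteq N(\sX_\cB)$, and these two ideals have the same set of leading monomials.
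\end{proof}

\section{$\cH$-invariant semiprime ideals in the quantum grassmannian: generation}\label{sec:gen}

We first construct generators for intersections of positroid ideals, with no restriction on $q$. We then identify these intersections with the $\cH$-invariant semiprime ideals when $q$ is not a root of unity.

\subsection{Polynormal sequences with linear quotients}

Let $\sL$ consist of $A$ and the ideals $\fa(\cB)$ of closed sets. It is stable under sums, and lies in the distributive lattice of Proposition~\ref{prop:distr}.

\begin{definition}\label{def:linear}
A $\Z^n$-graded $A$-bimodule $E$ is \emph{$s$-linear} if it contains weight vectors $u_1,\dots,u_p$ of degree at most $s$ with the following properties. Setting $E_j=u_1A+\dots+u_jA$, we have $E_p=E$ and, for each $j$:
\begin{enumerate}
\item[(a)] for every $J\in\Pi$, we have $[J]u_j\equiv q^\bullet u_j[J]$ modulo $E_{j-1}$;
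\item[(b)] $\{x\in A\mid u_jx\in E_{j-1}\}$ belongs to $\sL$.
\end{enumerate}
\end{definition}

By (a), each $E_j$ is a sub-bimodule and equals $Au_1+\dots+Au_j$. If $E$ is an ideal, then $u_1,\dots,u_p$ is thus a polynormal sequence that generates $E$ on either side. An extension of $s$-linear bimodules is $s$-linear, as one sees by lifting and concatenating the sequences.

\begin{proposition}\label{prop:linear}
Let $\fk,\fl_1,\dots,\fl_s\in\sL$, with $\fk\subseteq\fl_i$ for all $i$. Then $(\fl_1\cap\dots\cap\fl_s)/\fk$ is $s$-linear.
\end{proposition}

\begin{proof}
We use induction on $s$. For $s=0$ the bimodule is $A/\fk$, and we take $u_1=1$. Let $s\ge1$ and put $\fl=\fl_1\cap\dots\cap\fl_{s-1}$. If $\fl_s=A$, we are done by induction. Otherwise, Lemma~\ref{lem:chain} gives a chain of ideals from $\fk$ to $\fl_s$ whose steps have the form
\[
\fk'=\fa(\cB)\ \subset\ \fk''=\fk'+[I]A,
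\]
with $\cB$ closed and $I$ extreme in $\cB$. Intersecting this chain with $\fl$, we see that it suffices to treat the bimodule
\[
E=(\fl\cap\fk'')/(\fl\cap\fk')\ \cong\ \bigl(\fk''\cap(\fl+\fk')\bigr)/\fk' .
\]

For $i<s$, put $\tilde\fl_i=\{x\mid[I]x\in\fl_i+\fk'\}$. If $[I]\in\fl_i+\fk'$, then $\tilde\fl_i=A$. If not, then $\fl_i+\fk'=\fa(\cC)$ for a closed set $\cC$ with $I\in\cC\subseteq\cB$. In that case $I$ is extreme in $\cC$, and $\tilde\fl_i=\fa(\cC:I)$ by Theorem~\ref{thm:colon}. So $\tilde\fl_i\in\sL$ in both cases. Likewise $\tilde\fk=\{x\mid[I]x\in\fk'\}=\fa(\cB:I)$ is in $\sL$, and it lies in each $\tilde\fl_i$.

By distributivity, $\fl+\fk'=\bigcap_{i<s}(\fl_i+\fk')$. Left multiplication by $[I]$ therefore gives an isomorphism of right modules
\[
(\tilde\fl_1\cap\dots\cap\tilde\fl_{s-1})/\tilde\fk\ \longrightarrow\ \bigl(\fk''\cap(\fl+\fk')\bigr)/\fk' .
\]
By induction, the source is $(s-1)$-linear, with a sequence $\tilde u_1,\dots,\tilde u_p$. The images $u_j=[I]\tilde u_j$ are weight vectors of degree at most $s$ that generate the target and satisfy (b). They satisfy (a) because $[J][I]\equiv q^\bullet[I][J]$ modulo $\fk'$, by Lemma~\ref{lem:normal}.
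\end{proof}

\begin{theorem}\label{thm:linear}
Let $q\in\F^*$ be arbitrary, and let $M_1,\dots,M_r$ be positroids, with $r\ge1$. Then the ideal $N=\fa(M_1)\cap\dots\cap\fa(M_r)$ is $\min(r,n)$-linear.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:linear}, with $\fk=0$, shows that $N$ is $r$-linear. It remains to show that $N$ is $n$-linear.

We have $N=N(\sX)$, where $\sX$ is the union of the families $\sX_{M_i}$. Add the remaining positroids to $\sX$ one at a time, in order of increasing size. This produces a filtration of $N$ that ends in $N(\sX_\Pi)=0$. Its factors have the form $N(\sY)/N(\sY\cup\{M\})$, where $M$ is a nonempty positroid that is minimal outside the family $\sY$. By Proposition~\ref{prop:distr}, such a factor is isomorphic to the bimodule
\[
\bigl(N(\sY)+\fa(M)\bigr)/\fa(M)=N(\sX_M\setminus\{M\})/\fa(M).
\]

Let $(I_a)$ be the necklace of $M$. A closed set that contains every $I_a$ contains $M$. So a positroid properly contained in $M$ omits some $I_a$. Each $M\setminus\{I_a\}$ is closed by Lemma~\ref{lem:chain}, and Proposition~\ref{prop:distr} gives
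\[
N(\sX_M\setminus\{M\})=\bigcap_{a=1}^n\fa(M\setminus\{I_a\}).
\]
By Proposition~\ref{prop:linear}, every factor of the filtration is $n$-linear. Hence so is $N$.
\end{proof}

For $\F=\mathbb C$ and $q=1$, the theorem shows that the homogeneous ideal of a union of $r$ positroid varieties is generated in degrees at most $\min(r,n)$.

\begin{corollary}
With $N$ as in Theorem~\ref{thm:linear}, we have $\Tor_i^A(N,\F)_j=0$ for $j>i+\min(r,n)$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:linear}, a proper ideal $\fk\in\sL$ is filtered by right modules $A/\fk'$, with $\fk'\in\sL$, generated in degree one. For $i\ge1$ we have $\Tor_i^A(A/\fk,\F)=\Tor_{i-1}^A(\fk,\F)$. By induction on $i$, it follows that $\Tor_i^A(A/\fk,\F)_j=0$ for all $j>i$ and all $\fk\in\sL$. Now apply this to the filtration of $N$ in Definition~\ref{def:linear}.
\end{proof}

\subsection{The case where $q$ is not a root of unity}\label{sub:primes}

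Assume now that $q$ is not a root of unity. Then $\F$ is infinite, so an ideal is $\cH$-invariant exactly when it is $\Z^n$-graded. The minimal primes over such an ideal are again $\Z^n$-graded, and so are $\cH$-primes.

We use the following description, from \cite{LLR} and \cite[Theorem 11.3]{LLN}, which holds for every non-root of unity. The $\cH$-primes are completely prime, and the rule $Q\mapsto\{J\mid[J]\notin Q\}$ is a bijection from the $\cH$-primes to the positroids. Let $Q_M$ be the $\cH$-prime corresponding to $M$.

\begin{proposition}\label{prop:prime}
For every positroid $M$, we have $Q_M=\fa(M)$.
\end{proposition}

\begin{proof}
We use induction on $|M|$, the case $M=\emptyset$ being clear. Let $(I_a)$ be the necklace of $M$, and put $S=A/\fa(M)$. By Proposition~\ref{prop:distr} and induction, $S/[I_1]S=A/\fa(M\setminus\{I_1\})$ embeds in a product of domains.

Suppose that $S$ has a nonzero nilpotent weight vector, and let $x$ be one of least degree. Then $x=[I_1]y$ for a weight vector $y\ne0$ of smaller degree. By the last assertion of Lemma~\ref{lem:normal}, $[I_1]$ commutes with every weight vector of $S$ up to a power of $q$. So $0=x^k=q^\bullet[I_1]^ky^k$ for some $k$, and $y^k=0$ by Corollary~\ref{cor:regular}. This contradicts the choice of $x$. As the prime radical of $S$ is graded and nil, it is zero.

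Each minimal prime of $S$ has the form $Q_{M'}/\fa(M)$ with $M'\subseteq M$. If $M'\ne M$, it contains some $[I_a]$. Hence $[I_1]\cdots[I_n]\,Q_M$ has zero image in $S$. By Corollary~\ref{cor:regular}, so does $Q_M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The ideal $N$ is the intersection of its $r$ minimal primes. By Proposition~\ref{prop:prime}, these have the form $\fa(M_i)$. So Theorem~\ref{thm:linear} provides the required sequence.

For optimality, let $C_a=\{a,\dots,a+m-1\}$, taken modulo $n$, be the $\le_a$-least element of $\Pi$. The set $\Pi\setminus\{C_a\}$ has the form $\{J\mid K\le_aJ\}$, so it is a positroid. Thus the ideals $[C_a]A$, for $1\le a\le n$, are pairwise incomparable $\cH$-primes. They are completely prime, and $[C_b]\notin[C_a]A$ for $b\ne a$. By induction on $r\le n$, the intersection of the first $r$ of them is $[C_1]\cdots[C_r]A$. This ideal is nonzero and has no nonzero element of degree less than $r$.
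\end{proof}

\begin{example}\label{ex:36}
Take $m=3$ and $n=6$. For $i=1,2,3$, let $M_i$ be the positroid of all sets that do not contain $\{2i-1,2i\}$, and let $N=Q_{M_1}\cap Q_{M_2}\cap Q_{M_3}$. A set with three elements contains at most one of these three pairs. By complete primeness, $N$ contains no product of fewer than three quantum Pl\"ucker coordinates.

However, the matching $\pi$ with arcs $\{2,3\}$, $\{4,5\}$, $\{1,6\}$ has a transversal outside each $M_i$. So $t_\pi\in N$, by the proof of Lemma~\ref{lem:normal}. This element is nonzero, because its weight space has dimension five and is spanned by the elements attached to five matchings. Hence $N$ is not generated by products of quantum Pl\"ucker coordinates.
\end{example}

\section{$\cH$-invariant semiprime ideals in quantum flag varieties}\label{sec:flag}

We prove Theorem~\ref{thm:B} by establishing its commutative version and then transferring it through the dual canonical basis. Keep the notation $G$, $\lambda$, $P$, $\kappa$ of the introduction. Let $B\subseteq P$ be a Borel subgroup, $W$ the Weyl group, $W^P$ the set of minimal coset representatives for $P$, and $\rho$ the half-sum of the positive roots.

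\subsection{Unions of projected Richardson varieties}

In this subsection we work over $\mathbb C$. Put $X=G/P$, and let $\phi\colon G/B\to X$ be the projection. Write $\cL_\mu$ for the line bundle on $G/B$ whose space of sections is $V(\mu)^*$ when $\mu$ is dominant. If $\mu$ is a character of $P$, we use the same symbol on $X$. Thus $\omega_X=\cL_{-\kappa}$.

Let $X_w$ and $X^v$ be the closures of $BwB/B$ and $B^-vB/B$. For $v\le w$, the scheme $X_w\cap X^v$ is reduced and irreducible. The \emph{projected Richardson varieties} $\Sigma(v,w)=\phi(X_w\cap X^v)$, for $w\in W^P$ and $v\le w$, are distinct and are the closed strata of a stratification of $X$. We use the following results of \cite[Sections 4 and 5]{KLS2}.
\begin{itemize}
\item The scheme-theoretic intersection of two unions of closed strata is reduced.
\item Each closed stratum $\Sigma$ is normal and has rational singularities.
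\item The union $\partial\Sigma$ of the smaller strata in $\Sigma$ is an anticanonical divisor. In other words, its ideal sheaf in $\Sigma$ is isomorphic to $\omega_\Sigma$.
\end{itemize}

\begin{proposition}\label{prop:classical}
Let $Z\subseteq X$ be a reduced union of projected Richardson varieties. Let $\mu$ be a character of $P$ such that $\mu-\kappa$ is dominant. Then the multiplication map
\[
H^0(X,\cI_Z\otimes\cL_\mu)\otimes H^0(X,\cL_\lambda)\longrightarrow H^0(X,\cI_Z\otimes\cL_{\mu+\lambda})
\]
is surjective.
\end{proposition}

\begin{proof}
Add the remaining closed strata to $Z$ one at a time, in order of increasing dimension. By the results above, this filters $\cI_Z$ with factors $\omega_\Sigma$.

Let $Y=G/B\times G/B$, and let $\psi\colon Y\to X$ be the first projection followed by $\phi$. For $u\in W$, let $Y_u=G\times^BX_u$ be the closure of the orbit $G\cdot(B,uB)$, and let $\partial Y_u$ be the complement of the orbit in $Y_u$. Unions of Schubert varieties also have reduced intersections. So the ideal sheaf $\cI_\Delta$ of the diagonal $\Delta=Y_1$ is filtered with factors $\cO_{Y_u}(-\partial Y_u)$, for $u\ne1$. These sheaves, and $\cO_\Delta$, are flat over $X$ because they are $G$-equivariant.

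Put $\mathcal F=\psi^*\cI_Z\otimes(\cL_\mu\boxtimes\cL_\lambda)$. The map in the statement is the restriction $H^0(Y,\mathcal F)\to H^0(\Delta,\mathcal F|_\Delta)$, so it suffices to show that $H^1(Y,\mathcal F\otimes\cI_\Delta)=0$. By flatness, $\mathcal F\otimes\cI_\Delta$ is filtered with factors
\[
\mathcal G=\psi^*\omega_\Sigma\otimes\cO_{Y_u}(-\partial Y_u)\otimes(\cL_\mu\boxtimes\cL_\lambda).
\]
Such a factor is a sheaf on the projective variety $Y'=Y_u\cap\psi^{-1}(\Sigma)$. The map $Y_u\to X$ is a locally trivial fibration with fibre $P\times^BX_u$. Since $\Sigma$ and $X_u$ have rational singularities, so does $Y'$. Moreover,
\[
\omega_{Y'}\cong\psi^*\omega_\Sigma\otimes\omega_{Y_u}\otimes\psi^*\cL_\kappa .
\]

Ramanathan \cite{Ra} showed that $\omega_{X_u}\cong\cO_{X_u}(-\partial X_u)\otimes\cL_{-\rho}$. Hence there is a weight $\eta$ and a $G$-equivariant isomorphism $\omega_{Y_u}\cong\cO_{Y_u}(-\partial Y_u)\otimes(\cL_\eta\boxtimes\cL_{-\rho})$. At the point $(B,uB)$, the maximal torus acts on the two sides with weights $2\rho-(\rho-u\rho)$ and $-\eta+u\rho$. So $\eta=-\rho$, and
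\[
\mathcal G\cong\omega_{Y'}\otimes(\cL_{\mu-\kappa+\rho}\boxtimes\cL_{\lambda+\rho}).
\]
The line bundle on the right is ample. Kodaira vanishing for projective varieties with rational singularities gives $H^1(Y',\mathcal G)=0$, as required.
\end{proof}

Thus the homogeneous ideal of $Z$ in $\bigoplus_dH^0(X,\cL_{d\lambda})$ is generated in degrees at most $d_\lambda$.

\subsection{Passage to the quantum case}

Let $\F$ and $q$ be as in Theorem~\ref{thm:B}, and let $V(\mu)$ now be the simple $U_q(\mathfrak g)$-module of highest weight $\mu$. The algebra $R_q(\lambda)$ lies in $R^+=\bigoplus_\mu V(\mu)^*$, whose product is dual to the embeddings $V(\mu+\nu)\to V(\nu)\otimes V(\mu)$. In the dual canonical basis, the structure constants of $R^+$ belong to $\Z[q^{\pm1}]$ and specialise at $q=1$ to those of $\bigoplus_\mu H^0(G/B,\cL_\mu)$.

Let $e_{w\mu}\in V(\mu)$ be the canonical basis vector of weight $w\mu$, and let $c_w^\mu$ be the corresponding element of the dual basis. Put $V_w(\mu)=U^+e_{w\mu}$ and $V^v(\mu)=U^-e_{v\mu}$. We need two results of Kashiwara.
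\begin{itemize}
\item The spaces $V_w(\mu)$ and $V^v(\mu)$ are spanned by subsets of the canonical basis, and at $q=1$ these subsets span the classical Demazure modules \cite{Ka1}.
\item If $g$ is a canonical basis element of $U^+$, then $ge_{w\mu}$ is zero or a canonical basis element of $V(\mu)$ \cite[Proposition 8.2.2]{Ka2}.
\end{itemize}

For $w\in W^P$ and $v\le w$, define a graded subspace $Q(v,w)$ of $R_q(\lambda)$ as follows. An element $x\in V(d\lambda)^*$ belongs to it if, for some dominant $\nu$, the product $c_w^\nu x$ vanishes on $V_w(d\lambda+\nu)\cap V^v(d\lambda+\nu)$. This is the inverse image, under dehomogenisation at $c_w^\lambda$, of the completely prime ideal $I_w(v)$ of \cite[Theorem 3.8]{Y1}, whose construction rests on work of Gorelik \cite{Go}. So $Q(v,w)$ is an $\cH$-prime. By \cite[Section 3.5]{Y2}, the $\cH$-primes of $R_q(\lambda)$ other than the irrelevant ideal are in bijection with the pairs $(v,w)$.

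The next lemma was proved by Lam \cite{La2} for classical grassmannians. Its first step is the known compatibility of extremal minors with the dual canonical basis; compare \cite{Ki}.

\begin{lemma}\label{lem:dcb}
The ideal $Q(v,w)$ is spanned by a subset of the dual canonical basis. At $q=1$, the same subset spans the homogeneous ideal of $\Sigma(v,w)$.
\end{lemma}

\begin{proof}
Put $\mu=d\lambda$, and let $x\in V(\mu)^*$. The vector $e_{w(\mu+\nu)}$ maps to $e_{w\nu}\otimes e_{w\mu}$, and $c_w^\nu$ vanishes in every weight other than $w\nu$. Hence, for each canonical basis element $g$ of $U^+$,
\[
\langle c_w^\nu x,\,g\,e_{w(\mu+\nu)}\rangle=q^\bullet\langle x,\,g\,e_{w\mu}\rangle .
\]
By Kashiwara's results, $V_w(\mu+\nu)\cap V^v(\mu+\nu)$ is spanned by the vectors $g\,e_{w(\mu+\nu)}$, with $g$ in a certain set $\mathbf B_\nu$ of canonical basis elements. The same set serves at $q=1$. So $c_w^\nu x$ vanishes on this space exactly when $x$ vanishes on $g\,e_{w\mu}$ for all $g\in\mathbf B_\nu$. These $x$ form the span of a subset of the dual canonical basis, and the subset is the same at $q=1$. As $\nu$ varies, the spans form a directed system, since the annihilators of the $V_w(\cdot)$ and of the $V^v(\cdot)$ form ideals of $R^+$. This proves the first assertion.

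At $q=1$, the condition on $x$ says that some $c_w^\nu x$ lies in the sum of the multihomogeneous ideals of $X_w$ and $X^v$. Equivalently, $x$ vanishes on the part of the scheme $X_w\cap X^v$ where $c_w^\rho\ne0$. That scheme is reduced and irreducible, and it contains the point $wB$, where $c_w^\rho\ne0$. So the condition means that $x$ vanishes on $\Sigma(v,w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemma~\ref{lem:dcb}, the ideals $Q(v,w)$ are distinct from one another and from the irrelevant ideal. They are therefore all the other $\cH$-primes. A proper $\cH$-invariant semiprime ideal $N$ is an intersection of $\cH$-primes. By the lemma, $N$ is spanned by a subset of the dual canonical basis, which at $q=1$ spans the homogeneous ideal of a union $Z$ of projected Richardson varieties. (For the irrelevant ideal, $Z$ is empty.)

In these bases, the multiplication maps $N_d\otimes V(\lambda)^*\to N_{d+1}$ and $V(\lambda)^*\otimes N_d\to N_{d+1}$ have matrices over $\Z[q^{\pm1}]$. For $d\ge d_\lambda$, they are surjective at $q=1$ by Proposition~\ref{prop:classical}. Since $q$ is transcendental, they are surjective over $\F$. So $N$ is generated on either side in degrees at most $d_\lambda$.

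Finally, let $N$ be the intersection of the nonzero $\cH$-primes. Then $Z=\partial X$ is an anticanonical divisor. Hence $\dim N_d=\dim H^0(X,\cL_{d\lambda-\kappa})$, and this is nonzero precisely when $d\ge d_\lambda$.
\end{proof}

\end{document}
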